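\documentclass[12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{claim}{Claim}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\scol}{scol}
\DeclareMathOperator{\ex}{ex}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{\bf\Large Fractional Fragility of Graphs\\ with Strongly Sublinear Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph class is fractionally treewidth-fragile if its members can be reduced to bounded treewidth by deleting a random set that contains each vertex with arbitrarily small probability. Dvo\v{r}\'ak conjectured that every monotone class with strongly sublinear separators has this property, and proved this for classes of bounded degree. We disprove the conjecture. For every $\delta>0$ we construct a monotone class of polylogarithmic treewidth that contains, for every $k$, a graph in which every $\delta$-fraction of the edges has a $K_k$ minor. On the positive side, we adapt a method of Liu and Wood from clustered coloring to prove the conjecture for classes in which, for a fixed $s$, no $s$ vertices are adjacent to many disjoint small connected sets. This covers both bounded degree and excluded minors. Finally, we locate the threshold for fragility in terms of strong coloring numbers: growth $o(\log r)$ implies fractional treewidth-fragility, while growth $O(\log r\,(\log\log r)^4)$ does not.
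\end{abstract}

\section{Introduction}
\label{Intro}

Two properties of planar graphs underlie many of their approximation algorithms. The first, due to Lipton and Tarjan~\cite{LT}, is that they have balanced separators of size $O(\sqrt n)$. The second, exploited by Baker~\cite{Baker}, is that deleting every $k$-th layer of a breadth-first search leaves a graph of treewidth $O(k)$. Dvo\v{r}\'ak~\cite{Dvorak16} introduced the following abstraction of the second property. A class $\G$ is \emph{fractionally treewidth-fragile} if for every $\eps>0$ there exists $k$ such that every $G\in\G$ has a random set $X\subseteq V(G)$ for which $\tw(G-X)\leq k$ always holds, and $\Pr[v\in X]\leq\eps$ for each vertex $v$. This property yields approximation schemes for many weighted problems~\cite{DL,RWZ}. Dvo\v{r}\'ak conjectured that it follows from the existence of small separators.

\begin{conjecture}[Dvo\v{r}\'ak~\cite{Dvorak16,Dvorak18}]
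\label{Conj}
Every monotone class with strongly sublinear separators is fractionally treewidth-fragile.
\end{conjecture}

The classes in Conjecture~\ref{Conj} are exactly the monotone classes of polynomial expansion~\cite{DN}. Dvo\v{r}\'ak~\cite{Dvorak16} proved the conjecture for classes of bounded maximum degree. It also holds for proper minor-closed classes by a theorem of DeVos et al.~\cite{DeVos}, for classes of bounded layered treewidth~\cite{DMW}, and for classes of bounded comparable box dimension~\cite{DGLTU}. See \cite{DS,HLMR} for quantitative results on fragility. Standard definitions are collected in Section~\ref{Definitions}.

\subsection{Main Results}

We show that Conjecture~\ref{Conj} is false, even when the separators have polylogarithmic size.

\begin{theorem}
\label{Main}
For every $\delta\in(0,1)$ there is a monotone class $\G$ of bipartite graphs such that:
\begin{enumerate}
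\item every $n$-vertex graph in $\G$ has treewidth $O(\log^7 n)$, and
\item for every $k\in\N$ there exists $G\in\G$ such that every subgraph of $G$ with at least $\delta|E(G)|$ edges contains a $K_k$ minor.
\end{enumerate}
In particular, $\G$ has strongly sublinear separators and is not fractionally treewidth-fragile.
\end{theorem}

The proof is in Section~\ref{MainProofs}. To see the last assertion, take $G$ as in Statement~2, and let $X$ be a random set containing each vertex with probability at most $(1-\delta)/2$. Each edge lies in $G-X$ with probability at least $\delta$. So for some outcome, $G-X$ has at least $\delta|E(G)|$ edges, and hence has treewidth at least $k-1$. The constant $\frac12$ is best possible for bipartite graphs, since deleting a random side leaves no edges.

\subsection{Excluded Complete Bipartite Graphs}

Bounded maximum degree is the same as excluding a star $K_{1,t}$. In their work on clustered coloring, Liu and Wood~\cite{LW} developed a method for extending theorems from bounded degree graphs to graphs with no $K_{s,t}$ subgraph, at a price that depends only on $s$. Our work comes from applying their method to Conjecture~\ref{Conj}.

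An excluded subgraph does not suffice here. Subdividing every edge once in the graphs of Theorem~\ref{Main} gives a counterexample with no $K_{2,2}$ subgraph, by the argument above with $(1-\delta)/3$ in place of $(1-\delta)/2$. But the method succeeds under the following hypothesis. An \emph{$r$-inflation of $K_{s,t}$} in a graph $G$ consists of a set $Z$ of $s$ vertices and $t$ pairwise disjoint connected sets in $G-Z$, each of which has at most $r$ vertices and contains a neighbor of every vertex of $Z$. A class is \emph{$s$-narrow} if for every $r$ there exists $t$ such that none of its members contains an $r$-inflation of $K_{s,t}$.

\begin{theorem}
\label{Narrow}
Let $s\in\N$, and let $\G$ be a monotone $s$-narrow class with strongly sublinear separators. For every $\eps>0$ there exists $b\in\N$ such that every $G\in\G$ has a random set $X$, containing each vertex with probability at most $\eps$, for which $G-X$ always has a partition of width at most $b$ whose quotient has treewidth at most $s-1$. In particular, $\G$ is fractionally treewidth-fragile.
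\end{theorem}

Theorem~\ref{Narrow} is proved in Section~\ref{Growth}. The case $s=1$ is Dvo\v{r}\'ak's theorem for bounded degree. The class of graphs with no $K_{s+1}$ minor is $s$-narrow, so the theorem also covers every proper minor-closed class.

\subsection{Strong Coloring Numbers}

The strong $r$-coloring number $\scol_r$ of Kierstead and Yang~\cite{KY} interpolates between degeneracy ($r=1$) and treewidth ($r=\infty$). Our last two results determine how fast it must grow for fragility to fail, up to a power of $\log\log r$.

\begin{theorem}
\label{Below}
Every class $\G$ with $\sup_{G\in\G}\scol_r(G)=o(\log r)$ is fractionally treewidth-fragile.
\end{theorem}

\begin{theorem}
\label{Above}
There is a monotone class $\G$ with $\sup_{G\in\G}\scol_r(G)=O(\log r\,(\log\log r)^4)$ that is not fractionally treewidth-fragile. Its $n$-vertex members have treewidth $O(\log n\,(\log\log n)^4)$.
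\end{theorem}

These are proved in Sections~\ref{Setup} and~\ref{MainProofs}, respectively.

\subsection{Standard Definitions}
\label{Definitions}

Graphs are finite and simple. We write $\N$ for the positive integers and $[n]$ for $\{1,\dots,n\}$, with $[0]=\emptyset$. A set of vertices is \emph{connected} if it induces a connected subgraph. A class is \emph{monotone} if it is closed under taking subgraphs. The treewidth of $G$ is denoted by $\tw(G)$.

A \emph{balanced separator} of an $n$-vertex graph is a set of vertices whose deletion leaves components with at most $2n/3$ vertices each. A monotone class has \emph{strongly sublinear separators} if for some $\beta\in(0,1)$ its $n$-vertex members have balanced separators of size $O(n^\beta)$. It is well known that this holds if and only if its $n$-vertex members have treewidth $O(n^\beta)$.

The \emph{width} of a partition of $V(G)$ is the largest size of a part. Its \emph{quotient} is the graph on the parts in which two parts are adjacent if an edge of $G$ joins them. If the width is at most $b$ and the quotient has treewidth at most $s-1$, then $\tw(G)<sb$.

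A \emph{weighting} of $G$ is a probability measure $w$ on $V(G)$. By the minimax theorem, a family $\mathcal X$ of subsets of $V(G)$ supports a random set containing each vertex with probability at most $\eps$ if and only if for every weighting $w$ there exists $X\in\mathcal X$ with $w(X)\leq\eps$.

An \emph{ordered graph} is a graph $G$ with a linear order on its vertices, which we identify with $1,\dots,|V(G)|$. For a vertex $v$ and an integer $r\geq0$, define the following:
\begin{itemize}
\item $S_r(v)$ is the set of vertices $u<v$ joined to $v$ by a path of length at most $r$ whose internal vertices are all greater than $v$.
\item $W_r(v)$ is the set of vertices $u\leq v$ joined to $v$ by a path of length at most $r$ whose least vertex is $u$.
\end{itemize}
Note that $S_r(v)\cup\{v\}\subseteq W_r(v)$. The number $\scol_r(G)$ is the minimum of $1+\max_v|S_r(v)|$ over all orderings of $G$. It does not increase when passing to a subgraph.

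\section{Ordering Setup}
\label{Setup}

Liu and Wood~\cite{LW} maintain a bounded set $Y$ of precolored vertices, and split the other vertices into two kinds. Those with at least $s$ neighbors in $Y$ are bounded in number, so they can be absorbed into $Y$ as if the degree were bounded. Those with fewer than $s$ neighbors in $Y$ may be numerous, but each loses at most $s-1$ colors.

We make the same split, with initial segments of an ordering in the role of the precolored set and with small connected sets in the role of vertices. This divides the pairs $u\in S_r(v)$ into ``light'' pairs, which form a graph of bounded degree, and at most $s-1$ ``heavy'' pairs for each $v$. The light graph can be cut into bounded pieces. Since the heavy sets have bounded size, they are almost unchanged over a long range of radii $r$. At such a radius, the pieces form a chordal graph.

The last step is the one that can fail when $s$ grows with $r$. Our counterexample is designed so that a typical vertex gains new heavy neighbors each time $r$ doubles.

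The passage from a stable radius to bounded treewidth rests on two facts about ordered graphs.
\begin{itemize}
\item[(F1)] If $u,u'\in S_r(v)$ and $u<u'$, then $u\in S_{2r}(u')$.
\item[(F2)] If the smaller neighbors of each vertex form a clique of size at most $k$, then the graph has treewidth at most $k$.
\end{itemize}
For (F1), concatenate the two paths at $v$. Fact (F2) is the standard bound for chordal graphs. In an $n$-vertex graph we have $S_{2n}(v)=S_n(v)$, so joining each $v$ to all of $S_n(v)$ shows that
\begin{equation}
\label{twscol}
\tw(G)\leq\scol_{|V(G)|}(G)-1 .
\end{equation}
The next proof is the simplest instance of the argument.

\begin{proof}[Proof of Theorem~\ref{Below}]
Given $\eps>0$, choose $h,k\in\N$ with $k\leq\eps h$ such that $\scol_{2^h}(G)\leq k$ for all $G\in\G$. Order $G\in\G$ accordingly. Choose $r$ uniformly at random from $\{1,2,4,\dots,2^{h-1}\}$, and let $X:=\{v:S_r(v)\neq S_{2r}(v)\}$. The sets $S_1(v)\subseteq S_2(v)\subseteq S_4(v)\subseteq\dots\subseteq S_{2^h}(v)$ have size less than $k$, so $\Pr[v\in X]\leq k/h\leq\eps$.

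Form a supergraph of $G-X$ by joining each $v\notin X$ to every vertex of $S_r(v)-X$. If $u<u'$ both lie in $S_r(v)-X$, then $u\in S_{2r}(u')=S_r(u')$ by (F1). So $\tw(G-X)<k$ by (F2).
\end{proof}

\section{Bounded Growth and Fragility}
\label{Growth}

This section proves Theorem~\ref{Narrow}. Throughout it, $\G$ is a monotone $s$-narrow class with strongly sublinear separators. The first lemma is the bounded growth lemma of Liu and Wood~\cite{LW,LW1}, with connected sets in place of vertices.

\begin{lemma}
\label{BoundedGrowth}
For all $r,y\in\N$ there exists $f(r,y)\in\N$ such that the following holds. If $G\in\G$ and $Y\subseteq V(G)$ with $|Y|\leq y$, then $G-Y$ contains at most $f(r,y)$ pairwise disjoint connected sets that each have at most $r$ vertices and at least $s$ neighbors in $Y$.
\end{lemma}

\begin{proof}
Choose $t$ so that no graph in $\G$ contains an $r$-inflation of $K_{s,t}$. Each $s$-subset of $Y$ lies in the neighborhood of fewer than $t$ of the sets. So $f(r,y):=ty^s$ suffices.
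\end{proof}

We use two known results. The first combines three theorems. A monotone class with strongly sublinear separators has bounded expansion~\cite{DN}; hence its coloring numbers are bounded for each radius~\cite{Zhu}; and a single ordering then serves for all radii~\cite{HK}.

\begin{theorem}[\cite{DN,HK,Zhu}]
\label{Order}
There is a function $g$ such that every $G\in\G$ has an ordering in which $|W_r(v)|\leq g(r)$ for all $v\in V(G)$ and $r\in\N$.
\end{theorem}

The second is the bounded degree case of Conjecture~\ref{Conj}. We include a short proof of the form that we need.

\begin{theorem}[Dvo\v{r}\'ak~\cite{Dvorak16}]
\label{BoundedDegree}
Let $\mathcal F$ be a monotone class with bounded maximum degree and strongly sublinear separators. For every $\eps\in(0,1)$ there exists $c\in\N$ such that for every $F\in\mathcal F$ and every weighting $w$ of $F$, there is a set $X$ with $w(X)\leq\eps$ for which each component of $F-X$ has at most $c$ vertices.
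\end{theorem}

\begin{proof}
Let $\Delta\geq1$ bound the degrees, and let $K:=4\Delta/\eps$ and $q:=\lceil4/\eps\rceil$. Delete the vertices of weight zero, and the vertices that have a neighbor at least $K$ times as heavy. This costs at most $\Delta/K=\eps/4$. Let $V_i$ consist of the remaining vertices with weight in $[K^i,K^{i+1})$. Each remaining edge lies within some $V_i\cup V_{i+1}$. Delete the sets $V_i$ with $i$ in the lightest residue class modulo $q$, which costs at most $\eps/4$.

Within each remaining component, weights differ by a factor of at most $K^q$. By repeatedly taking balanced separators~\cite{LT}, we can delete at most an $\eps/(2K^q)$ fraction of the vertices of each component so as to leave components of bounded size. This costs at most $\eps/2$.
\end{proof}

From now on, each $G\in\G$ is ordered as in Theorem~\ref{Order}. For an integer $\tau$ with $0\leq\tau<v$, let $\partial_n(v,\tau)$ be the set of vertices $u\in[\tau]$ joined to $v$ by a path of length at most $n$ that meets $[\tau]$ only in $u$. For $r,n\in\N$, define
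\begin{align*}
\tau_n(v)&:=\max\{\tau:0\leq\tau<v,\ |\partial_n(v,\tau)|<s\},\\
A_{r,n}(v)&:=S_r(v)\cap[\tau_n(v)].
\end{align*}
The maximum exists since $\partial_n(v,0)=\emptyset$, and it is nonincreasing in $n$. So $A_{r,n}(v)$ grows with $r$ and shrinks with $n$. If $r\leq n$, then $A_{r,n}(v)\subseteq\partial_n(v,\tau_n(v))$, and hence $|A_{r,n}(v)|\leq s-1$. The \emph{light graph} $F_{r,n}(G)$ has vertex set $V(G)$, and has an edge $uv$ whenever $u\in S_r(v)-A_{r,n}(v)$.

\begin{lemma}
\label{Light}
For all $r,n\in\N$, the subgraphs of the graphs $F_{r,n}(G)$ with $G\in\G$ form a class with bounded maximum degree and strongly sublinear separators.
\end{lemma}

\begin{proof}
Let $F:=F_{r,n}(G)$ and $\rho:=\max\{r,2n\}$. Each vertex $u$ has at most $g(r)$ smaller neighbors in $F$. Each greater neighbor $v$ satisfies $u\in W_\rho(v)$ and $\tau_n(v)<u$. The sets $W_\rho(v)$ have size at most $g(\rho)$, and they are distinct since $\max W_\rho(v)=v$. By the Sunflower Lemma~\cite{ER}, to bound the degree it suffices to bound the size of a set $I$ of at least two greater neighbors of $u$ for which the sets $W_\rho(v)$, $v\in I$, have a common pairwise intersection $K$.

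Let $\tau:=\max K$. Then $u\leq\tau\leq v$ for all $v\in I$. Let $v\in I-\{\tau\}$. Since $\tau_n(v)<\tau<v$, there are $s$ distinct vertices in $\partial_n(v,\tau)$. Take a witnessing path for each of them, and let $Q_v$ be the set of vertices of these paths outside $[\tau]$. Then $Q_v$ is connected and $|Q_v|\leq sn$. Since $\tau\in W_\rho(v)$, the $s$ vertices lie in $Y:=W_{\rho+n}(\tau)$, which is a subset of $[\tau]$.

If $Q_v$ met $Q_{v'}$ for some $v'\neq v$, then a path of length at most $2n$ in $G-[\tau]$ would join $v$ and $v'$. Its least vertex would lie in $W_\rho(v)\cap W_\rho(v')=K\subseteq[\tau]$, which is impossible. So the sets $Q_v$ are disjoint, and Lemma~\ref{BoundedGrowth} gives $|I|\leq1+f(sn,g(\rho+n))$. Thus $F$ has bounded degree.

Now let $F'$ be a $p$-vertex subgraph of $F$. For each edge $uv$ of $F'$ with $u<v$, fix a path of $G$ witnessing $u\in S_r(v)$. Let $P_v$ consist of $v$ and the internal vertices of the paths from $v$ to its smaller neighbors in $F'$. Then $P_v$ is connected, $|P_v|\leq rg(r)$, and $P_v$ contains a neighbor in $G$ of each such $u$. If $x\in P_v$ then $v\in W_r(x)$, so each $x$ lies in at most $g(r)$ of these sets. The graph $G[\bigcup_vP_v]$ has a tree decomposition of width $O(p^\beta)$, for some $\beta<1$ depending only on $\G$. Replacing each $x$ in each bag by $\{v:x\in P_v\}$ gives a tree decomposition of $F'$ of width $O(p^\beta)$.
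\end{proof}

\begin{proof}[Proof of Theorem~\ref{Narrow}]
Suppose that the theorem fails for some $\eps\in(0,1)$. Then for each $b\in\N$ there is a graph $G_b\in\G$ with a weighting $w_b$ such that no set of weight at most $\eps$ leaves a graph with the required partition of width at most $b$. For $r\leq n$, let
\[
a_b(r,n):=\sum_{v\in V(G_b)}w_b(v)\,|A_{r,n}(v)|.
\]
These numbers lie between $0$ and $s-1$. Pass to a subsequence along which $a_b(r,n)$ has a limit $a(r,n)$ for all $r\leq n$. This limit is nondecreasing in $r$ and nonincreasing in $n$. Let $a(r):=\inf_na(r,n)$ and $a^*:=\sup_ra(r)$. Make the following choices in order:
\begin{itemize}
\item Choose $r$ with $a(r)>a^*-\eps/8$.
\item Choose $n\geq2r$ with $a(2r,n)<a^*+\eps/8$.
\item Let $c$ be given by Theorem~\ref{BoundedDegree}, with $\eps/2$, for the class in Lemma~\ref{Light} with parameters $2r$ and $n$. Let $R:=2rc$.
\item Choose $N\geq\max\{n,R\}$ with $a(R,N)<a^*+\eps/8$.
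\end{itemize}
Fix $b\geq c$ so far along the subsequence that $a_b(2r,n)$ and $a_b(R,N)$ are both less than $a_b(r,N+R)+\eps/4$. Let $G:=G_b$ and $F:=F_{2r,n}(G)$, and write $A(v):=A_{r,N+R}(v)$.

The set $A(v)$ is contained in both $A_{2r,n}(v)$ and $A_{R,N}(v)$. So the vertices for which these three sets are not all equal have total weight at most $\eps/2$. By the choice of $c$, there is therefore a set $X$ with $w_b(X)\leq\eps$ such that each component of $F-X$ has at most $c$ vertices, and
\begin{equation}
\label{Stable}
A(v)=A_{2r,n}(v)=A_{R,N}(v)\quad\text{for all }v\notin X.
\end{equation}
Call the vertex sets of the components of $F-X$ \emph{pieces}.

\begin{claim}
If $P$ is a piece and $v\in P$, then $A(v)\subseteq A(\min P)$.
\end{claim}

\begin{proof}
Let $\tau:=\tau_{N+R}(v)$. Take a path $v=v_0,v_1,\dots,v_p=\min P$ in $F[P]$, so $p<c$. We show by induction that $v$ and $v_i$ are joined in $G$ by a walk of length at most $2ri$ whose vertices are all greater than $\tau$ and at least $\min P$. Such a walk gives $\partial_N(v_i,\tau)\subseteq\partial_{N+R}(v,\tau)$, and hence
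\begin{equation}
\label{Threshold}
\tau_n(v_i)\geq\tau_N(v_i)\geq\tau.
\end{equation}
The case $i=0$ is trivial. Given the walk to $v_i$, either $v_{i+1}>v_i$, or $v_{i+1}>\tau_n(v_i)$ by the definition of $F$. In both cases $v_{i+1}>\tau$. The edge $v_iv_{i+1}$ is witnessed by a path in $G$ of length at most $2r$ whose least vertex is $\min\{v_i,v_{i+1}\}$. Appending this path completes the induction.

Let $u\in A(v)$. Then $u\leq\tau<v_p$. Following the walk from $v_p$ to $v$, and then a path witnessing $u\in S_r(v)$, shows that $u\in S_R(v_p)$. By \eqref{Threshold} and \eqref{Stable}, $u\in A_{R,N}(v_p)=A(v_p)$.
\end{proof}

Order the pieces by their least vertices. Let $H$ be the graph on the pieces in which each $P$ is joined to all pieces meeting $A(\min P)$. These pieces precede $P$, so they are exactly the smaller neighbors of $P$, and there are at most $s-1$ of them.

Suppose that $u\in S_{2r}(v)$, where $u$ and $v$ lie in different pieces. Then $uv\notin E(F)$, so $u\in A_{2r,n}(v)=A(v)$. By the claim, the two pieces are adjacent in $H$. Applied to the edges of $G-X$, this shows that the quotient of the partition into pieces is a subgraph of $H$. Applied to two vertices of $A(\min P)\subseteq S_r(\min P)$, using (F1), it shows that the smaller neighbors of $P$ form a clique. So $\tw(H)\leq s-1$ by (F2). This contradicts the choice of $G_b$.
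\end{proof}

\section{The Stretching Construction}
\label{Construction}

The lower bounds of Liu and Wood~\cite{LW} use the standard construction for improper coloring, in which many copies of a graph are recursively attached to a common vertex~\cite{EKKOS}, or to each of a family of cliques~\cite{NSSW}. We use a version in which the old graph keeps none of its own edges. Its connections are instead routed through the copies attached to it. This doubles distances, as a subdivision would. But the vertices of a subdivided edge take up a constant fraction of the weight and are cheap to cut, whereas almost all of our routing vertices belong to further copies of the old graph.

A \emph{$d$-bigraph} is a bipartite graph $B$ with a nonempty set $L$ of \emph{left} vertices and a set $R$ of \emph{right} vertices, in which every left vertex has degree $d\geq1$. For $m\in\N$, define an $m$-bigraph $B^{(m)}$ as follows:
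\begin{itemize}
\item Its right vertices are the tuples $(x_1,\dots,x_{j-1};y)$ with $j\in[m]$, $x_1,\dots,x_{j-1}\in L$ and $y\in R$. Such a vertex has \emph{level} $j$.
\item Its left vertices are the sequences $\be=(x_1y_1,\dots,x_my_m)\in E(B)^m$, where $x_j\in L$ and $y_j\in R$.
\item The neighbors of $\be$ are the vertices $\be[j]:=(x_1,\dots,x_{j-1};y_j)$ for $j\in[m]$.
\end{itemize}

Let $\bx=(x_1,\dots,x_j)\in L^j$, where $0\leq j\leq m$. Let $U(\bx)$ consist of the left vertices whose first $j$ edges have left ends $x_1,\dots,x_j$, and the right vertices of level greater than $j$ that begin with $x_1,\dots,x_j$. This set is nonempty. Let
\[
Y(\bx):=\{(x_1,\dots,x_{i-1};y):i\in[j],\ y\in N_B(x_i)\},
\]
and if $j<m$ let $R(\bx):=\{(\bx;y):y\in R\}$. The definition gives the following properties.
\begin{itemize}
\item[(B1)] $|Y(\bx)|=jd$, and every edge leaving $U(\bx)$ ends in $Y(\bx)$.
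\item[(B2)] If $j<m$, then $U(\bx)$ is the disjoint union of $R(\bx)$ and the sets $U(\bx,x)$ with $x\in L$. No edge joins two of the latter sets. If $(\bx;y)$ has a neighbor in $U(\bx,x)$, then $xy\in E(B)$.
\item[(B3)] No two right vertices of the same level have a common neighbor.
\end{itemize}

\subsection{Coloring Numbers}

Bigraphs are always ordered with the right vertices before the left vertices. For an ordered bigraph $B$, let $\sigma_r(B)$ be the maximum of $|S_r(y)|$ over the right vertices $y$. Note that $\sigma_1(B)=0$. Given an ordering of $B$, order the right vertices of $B^{(m)}$ by increasing level, in such a way that each $R(\bx)$ is ordered like $R$.

\begin{lemma}
\label{Stretch}
For every ordered $d$-bigraph $B$ and all $m,r\in\N$,
\[
\sigma_r(B^{(m)})\leq md+\sigma_{\lfloor r/2\rfloor}(B).
\]
\end{lemma}

\begin{proof}
Let $v=(\bx;y)$ be a right vertex, and let $P$ be a path witnessing $u\in S_r(v)$, where $u\notin Y(\bx)$. By (B1), it suffices to show that $u=(\bx;y')$ for some $y'\in S_{\lfloor r/2\rfloor}(y)$.

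All vertices of $Y(\bx)$ are smaller than $v$, so $P$ avoids $Y(\bx)$. By (B1), $P$ lies in $U(\bx)$. All vertices of $U(\bx)-R(\bx)$ are greater than $v$, so $u=(\bx;y')$ for some $y'<y$.

Split $P$ into segments at its vertices in $R(\bx)$. Each segment has even length, so by (B3) it has length at least $4$. By (B2), a segment from $(\bx;z)$ to $(\bx;z')$ has its interior in a single set $U(\bx,x)$, and $zxz'$ is a path in $B$. Replace each segment by this path of length $2$. We obtain a walk in $B$ from $y$ to $y'$ of length at most $r/2$, whose internal vertices are all greater than $y$.
\end{proof}

We iterate the construction as follows. Let $m_a\leq m_{a+1}\leq\cdots$ be positive integers. For $h\geq a$, the \emph{tower of height $h$} is the sequence of bigraphs
\[
B_h:=K_{m_h,m_h},\qquad B_i:=B_{i+1}^{(m_i)}\quad\text{for }i=h-1,h-2,\dots,a.
\]
So $B_i$ is an $m_i$-bigraph. Write $G_h:=B_a$. Let $\G(m_a,m_{a+1},\dots)$ be the class of all subgraphs of the graphs $G_h$ with $h\geq a$.

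\begin{lemma}
\label{Tower}
Let $r\in\N$ and $q:=\lfloor\log_2r\rfloor$. Every $G\in\G(m_a,m_{a+1},\dots)$ satisfies
\[
\scol_r(G)\leq1+(q+1)\,m_{a+q}^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $G=G_h$. Let $p:=\min\{q,h-a\}$. Applying Lemma~\ref{Stretch} $p$ times gives
\[
\sigma_r(G_h)\leq\sum_{i=a}^{a+p-1}m_im_{i+1}+\sigma_{\lfloor r/2^p\rfloor}(B_{a+p}).
\]
The sum is at most $qm_{a+q}^2$. If $p=q$, then the last term is $0$. Otherwise $a+p=h$, and the last term is at most $m_h\leq m_{a+q}$. Finally, all neighbors of a left vertex $v$ are smaller than $v$, so $|S_r(v)|=m_a$.
\end{proof}

\subsection{Minor-Free Subgraphs}

Let $\mu$ be a probability measure on $E(B)$ that is positive on every edge. Define
\[
\ex_k(B,\mu):=\max\{\mu(E(H)):H\text{ is a subgraph of }B\text{ with no }K_k\text{ minor}\},
\]
where we always assume $k\geq2$. We omit $\mu$ when it is uniform. For $x\in L$, let $\mu(x)$ be the total measure of the edges incident with $x$.

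Let $H$ be a spanning subgraph of $B^{(m)}$, and let $\bx=(x_1,\dots,x_j)$ with $j\in[m]$. The \emph{trace} of a component $C$ of $H[U(\bx)]$ is
\[
T_j(C):=\{y\in R:(x_1,\dots,x_{j-1};y)\text{ is adjacent in $H$ to a vertex of }C\}.
\]
By (B2), $T_j(C)\subseteq N_B(x_j)$. Define
\[
p_H(\bx):=\max_C\sum_{y\in T_j(C)}\frac{\mu(x_jy)}{\mu(x_j)},
\]
where $C$ ranges over the components of $H[U(\bx)]$.

\begin{lemma}
\label{Contract}
If $H$ has no $K_k$ minor, then for every $\bx\in L^j$ with $0\leq j<m$,
\[
\sum_{x\in L}\mu(x)\,p_H(\bx,x)\leq\ex_k(B,\mu).
\]
\end{lemma}

\begin{proof}
For each $x\in L$, choose a component $C_x$ of $H[U(\bx,x)]$ attaining $p_H(\bx,x)$. By (B2), these components are disjoint from each other and from $R(\bx)$. Contract each $C_x$ to a vertex. This shows that the subgraph of $B$ with edge set $\{xy:x\in L,\ y\in T_{j+1}(C_x)\}$ is a minor of $H$, so it has no $K_k$ minor. The left side of the inequality is the measure of this edge set.
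\end{proof}

\section{Main Proofs}
\label{MainProofs}

This section proves Theorems~\ref{Main} and~\ref{Above}. In both cases we show that the construction increases $\ex_k$ by so little that the errors along a tower are summable.

We use two standard tools. First, by Mader's theorem~\cite{Mader}, graphs with no $K_k$ minor have bounded average degree. So for fixed $k$,
\begin{equation}
\label{Base}
\ex_k(K_{N,N})\to0\quad\text{as }N\to\infty.
\end{equation}
Second, let $Z$ be a sum of independent random variables, the $i$-th of which lies between $0$ and $c_i$. Hoeffding~\cite{Hoeffding} proved that $\E e^{\theta(Z-\E Z)}\leq\exp(\theta^2\sum c_i^2/8)$ for $\theta>0$, and hence that for $\lambda>0$,
\begin{equation}
\label{Tail}
\Pr[Z\geq\E Z+\lambda]\leq\exp\Big(-2\lambda^2\Big/\sum c_i^2\Big).
\end{equation}
Suppose that each of $Z_1,\dots,Z_N$ is a sum of at most $m$ independent indicator variables; different sums may depend on each other. Hoeffding's first bound and Jensen's inequality give $\E\max_i(Z_i-\E Z_i)\leq(\ln N)/\theta+\theta m/8$. Optimizing $\theta$ gives
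\begin{equation}
\label{Max}
\E\max_i(Z_i-\E Z_i)\leq\sqrt{\tfrac12m\ln N}.
\end{equation}

\subsection{Uniform Weights}

\begin{lemma}
\label{Uniform}
For every $d$-bigraph $B$, every $m\in\N$ and every $k\geq2$,
\[
\ex_k(B^{(m)})\leq\ex_k(B)+\frac1m+\sqrt{\frac{\ln(md)}{2m}}.
\]
\end{lemma}

\begin{proof}
Let $H$ be a spanning subgraph of $B^{(m)}$ with no $K_k$ minor. Choose a left vertex $\be=(x_1y_1,\dots,x_my_m)$ uniformly at random. The fraction of the edges of $B^{(m)}$ that lie in $H$ equals $\E[\deg_H(\be)]/m$.

Write $\bx_j:=(x_1,\dots,x_j)$, and condition on $\bx_m$. Then $y_1,\dots,y_m$ are independent, and $y_j$ is uniform in $N_B(x_j)$. Every neighbor of $\be$ lies in the set $Y(\bx_m)$, which has size $md$.

Let $z\in Y(\bx_m)$ have level $i$. For each $j\in[i-1]$ we have $z\in U(\bx_j)$. Let $C_j(z)$ be the component of $H[U(\bx_j)]$ containing $z$, and define
\[
Z_z:=|\{j\in[i-1]:y_j\in T_j(C_j(z))\}|.
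\]
The sets $T_j(C_j(z))$ are determined by $\bx_m$ and $z$. So $Z_z$ is a sum of fewer than $m$ independent indicator variables, and its conditional mean is at most $\sum_{j=1}^mp_H(\bx_j)$.

We claim that $\deg_H(\be)\leq1+\max_zZ_z$. We may assume that $\be$ has a neighbor in $H$. Let $z=\be[i]$ be the one of greatest level. For each $j\in[i-1]$, both $\be$ and $z$ lie in $U(\bx_j)$, so $\be$ belongs to $C_j(z)$. Hence every other neighbor $\be[j]$ of $\be$ in $H$ satisfies $y_j\in T_j(C_j(z))$. This proves the claim.

By \eqref{Max},
\[
\E[\deg_H(\be)\mid\bx_m]\leq1+\sum_{j=1}^mp_H(\bx_j)+\sqrt{\tfrac12m\ln(md)}.
\]
By Lemma~\ref{Contract}, $\E[p_H(\bx_j)]\leq\ex_k(B)$ for each $j$. Taking expectations and dividing by $m$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $m_i:=i^3$. The terms of the following series are $O(i^{-3/2}\sqrt{\log i})$, so we can choose $a\in\N$ with
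\[
\sum_{i\geq a}\Bigg(\frac1{m_i}+\sqrt{\frac{\ln(m_im_{i+1})}{2m_i}}\Bigg)<\frac\delta2 .
\]
Let $\G:=\G(m_a,m_{a+1},\dots)$. By Lemma~\ref{Tower}, the graphs in $\G$ satisfy $\scol_r=O(\log^7r)$, where the implied constant depends only on $\delta$. So Statement~1 follows from \eqref{twscol}.

Given $k\geq2$, use \eqref{Base} to choose $h\geq a$ with $\ex_k(K_{m_h,m_h})<\delta/2$. Applying Lemma~\ref{Uniform} at each step of the tower of height $h$ gives $\ex_k(G_h)<\delta$. This proves Statement~2.
\end{proof}

\subsection{Tapered Weights}

For Theorem~\ref{Above}, the error must decay much faster as $m$ grows. We achieve this by giving little weight to the last levels, and by considering only subgraphs that keep most of the weight.

\begin{lemma}
\label{Tapered}
Let $\ell\geq10$ be an integer, let $m:=\ell^2$, and let $0<\eps\leq\frac1{10}$. If $B$ is a $d$-bigraph and $\ex_k(B,\mu)\leq1-\eps$, then there is a positive probability measure $\mu'$ on $E(B^{(m)})$ such that
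\[
\ex_k(B^{(m)},\mu')\leq1-\eps+3m^2d\,e^{-\ell/100}.
\]
\end{lemma}

\begin{proof}
For $j\in[m]$, let $w_j$ be proportional to $2^{-j/\ell}$, scaled so that $\sum_jw_j=1$. Let $t_j:=\sum_{i>j}w_i$. Then
\begin{equation}
\label{Weights}
t_j\geq\tfrac12\ell w_j\quad\text{for }j\in[m-\ell],\qquad\text{and}\qquad t_{m-\ell}\leq2^{1-\ell}.
\end{equation}
Choose a random left vertex $\be=(x_1y_1,\dots,x_my_m)$ by sampling its entries independently from $\mu$. Let $\mu'$ be the distribution of the edge joining $\be$ to $\be[j]$, where $j$ is chosen independently with probability $w_j$.

Let $H$ be a spanning subgraph of $B^{(m)}$ with no $K_k$ minor. Let $\Lambda$ be the sum of $w_j$ over the indices $j$ for which $\be$ is not adjacent to $\be[j]$ in $H$. Then $\mu'(E(H))=1-\E\Lambda$.

Write $\bx_j:=(x_1,\dots,x_j)$. Given $\bx_m$, the variables $y_1,\dots,y_m$ are independent. For $j\in[m]$ and each component $C$ of $H[U(\bx_j)]$, let
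\[
Z_{j,C}:=\sum\{w_i:i>j,\ \be[i]\in V(C)\}.
\]
Let $C_j$ be a component maximizing $\E[Z_{j,C}\mid\bx_m]$, chosen as a function of $\bx_m$. Since $\sum_CZ_{j,C}=t_j$, every other component $C$ satisfies $\E[Z_{j,C}\mid\bx_m]\leq t_j/2$.

\begin{claim}
After enlarging the probability space, there are mutually independent indicator variables $M_1,\dots,M_m$, each with mean $\eps$, such that $M_j=1$ implies $y_j\notin T_j(C_j)$.
\end{claim}

\begin{proof}
By Lemma~\ref{Contract}, $\E[1-p_H(\bx_j)\mid\bx_{j-1}]\geq\eps$. Scaling down gives a function $q$ such that $0\leq q(\bx_j)\leq1-p_H(\bx_j)$ and $\E[q(\bx_j)\mid\bx_{j-1}]=\eps$ for each $j$. Let $\pi_j:=\Pr[y_j\notin T_j(C_j)\mid\bx_m]$. By the definition of $p_H$, we have $\pi_j\geq q(\bx_j)$.

If $y_j\notin T_j(C_j)$, set $M_j:=1$ with probability $q(\bx_j)/\pi_j$, using fresh randomness. In all other cases set $M_j:=0$. Given $\bx_m$, the variables $M_j$ are independent with means $q(\bx_j)$. For every $I\subseteq[m]$, averaging over $x_m,x_{m-1},\dots,x_1$ in turn gives
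\[
\E\prod_{j\in I}M_j=\E\prod_{j\in I}q(\bx_j)=\eps^{|I|}.
\]
So the variables $M_j$ are mutually independent with mean $\eps$.
\end{proof}

Call an outcome \emph{good} if for every $j\in[m-\ell]$,
\[
\sum_{i>j}w_iM_i\leq\tfrac15t_j\qquad\text{and}\qquad Z_{j,C}\leq\tfrac35t_j\quad\text{for all }C\neq C_j.
\]
Each of these inequalities allows a deviation of at least $t_j/10$ above the mean (given $\bx_m$, in the second case). Also $\sum_{i>j}w_i^2\leq w_jt_j$. By \eqref{Tail} and \eqref{Weights}, each inequality fails with probability at most $\exp(-t_j/(50w_j))\leq e^{-\ell/100}$. Given $\bx_m$ and $j$, at most $md$ components meet $Y(\bx_m)$, and $Z_{j,C}=0$ for all the others. So an outcome fails to be good with probability at most $2m^2d\,e^{-\ell/100}$.

We now show that every good outcome satisfies
\begin{equation}
\label{Loss}
\Lambda\geq\sum_{j=1}^{m-\ell}w_jM_j .
\end{equation}
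If $\be\in V(C_j)$ and $M_j=1$, then $\be$ is not adjacent to $\be[j]$ in $H$, since $y_j\notin T_j(C_j)$. So \eqref{Loss} holds if $\be\in V(C_j)$ for all $j\in[m-\ell]$.

Otherwise, let $J$ be least with $\be\notin V(C_J)$. The levels smaller than $J$ contribute at least $\sum_{j<J}w_jM_j$ to $\Lambda$. Let $C$ be the component of $H[U(\bx_J)]$ containing $\be$. Every neighbor of $\be$ in $H$ of level greater than $J$ lies in $C$. So the levels greater than $J$ contribute at least
\[
t_J-Z_{J,C}\geq\tfrac25t_J\geq w_J+\sum_{i>J}w_iM_i,
\]
where we use $w_J\leq2t_J/\ell\leq t_J/5$. This proves \eqref{Loss}.

The right side of \eqref{Loss} is always at most $1$, and $\Lambda\geq0$. Therefore, by \eqref{Weights},
\[
\E\Lambda\geq\eps(1-t_{m-\ell})-2m^2d\,e^{-\ell/100}\geq\eps-3m^2d\,e^{-\ell/100}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Above}]
For $i\geq2$, let $\ell_i:=\lceil200\ln i\rceil$ and $m_i:=\ell_i^2$. Since $e^{-\ell_i/100}\leq i^{-2}$, we can choose $a\geq2$ with
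\[
\sum_{i\geq a}3m_i^2m_{i+1}e^{-\ell_i/100}\leq\frac1{20}.
\]
Let $\G:=\G(m_a,m_{a+1},\dots)$. By Lemma~\ref{Tower}, the graphs in $\G$ satisfy $\scol_r=O(\log r\,(\log\log r)^4)$. The treewidth bound follows from \eqref{twscol}.

Given $k\geq2$, use \eqref{Base} to choose $h\geq a$ with $\ex_k(K_{m_h,m_h})\leq\frac9{10}$. Applying Lemma~\ref{Tapered} at each step of the tower of height $h$ gives a measure $\mu$ with $\ex_k(G_h,\mu)\leq\frac{19}{20}$. Let $X$ be a random set containing each vertex of $G_h$ with probability at most $\frac1{50}$. Each edge lies in $G_h-X$ with probability at least $\frac{24}{25}$. So for some outcome, $\mu(E(G_h-X))\geq\frac{24}{25}>\frac{19}{20}$. For this outcome, $G_h-X$ contains a $K_k$ minor and has treewidth at least $k-1$. Since $k$ is arbitrary, $\G$ is not fractionally treewidth-fragile.
\end{proof}

\end{document}
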